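\documentclass[aps,prd,preprint,tightenlines,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\tb}{\bar\theta}
\newcommand{\xq}{x_{\rm QCD}}
\begin{document}

\title{\Large\bf A Chiral Parity and the Massless Up Quark at Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one anomalous parity can solve the strong CP problem with the up
quark mass at its lattice value, with no axion and no new strong dynamics.
Color is the diagonal subgroup of $SU(3)^5$, and all quarks but the top are
massless in perturbation theory. Dilute instantons and a seesaw generate the
five masses. Gauge couplings between $\alpha=0.15$ and $0.24$ at the instanton
scales reproduce both the mass hierarchy and $\alpha_s$. For arbitrary complex
couplings $\tb$ first appears at three loops, apart from negligible power
corrections. For flavor-aligned couplings it first appears at four loops and is
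estimated to be $10^{-15}$.
\end{abstract}

\maketitle

If the up quark had no mass term, the QCD vacuum angle could be rotated away and
there would be no strong CP problem \cite{old}. Kim, Kyae and Lee \cite{KKL}
tied this possibility to the lightness of the first family. In their
supersymmetric model a parity $R_F$ forbids the first family masses. A small
breaking term, added by hand, restores $m_d$ and $m_e$ but leaves
$m_u<10^{-13}$~GeV. Lattice QCD has since excluded such a spectrum. It finds
$m_u(2~{\rm GeV})\simeq2.2$~MeV \cite{FLAG}, and the topological effects of QCD
are too small to imitate this value \cite{lattice}.

The solution survives if the mass is produced at short distances by the anomaly
of an enlarged color group. Agrawal and Howe \cite{AH} gave each family its own
$SU(3)$ and let small instantons generate the Yukawa couplings $y_u,y_s,y_b$
from $y_d,y_c,y_t$. These ratios are sizable, so the gauge couplings must be
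$\alpha=0.33$--$0.85$. For the up quark, as they point out, the dilute instanton
gas is then only a qualitative guide. Their model also needs a triangular
texture, and three or four spectator $SU(3)$ factors to fit $\alpha_s$. It gives
$\tb\sim10^{-10}$, which is at the experimental limit. Color-flavor unification
\cite{CHK} generates $y_b$ from $y_t$, and so needs an instanton amplitude at
the percent level. Other versions use a strongly coupled composite Higgs sector
\cite{GKS} or a new confining group \cite{BGH}. We know of no version that
obtains the whole quark spectrum from dilute, weakly coupled instantons.

Here we construct a renormalizable model that does. The instantons generate
Dirac masses for vector-like quarks, and a seesaw converts these into the masses
of the five light quarks. An instanton then has only to produce a mass far below
its inverse size, and a density of $10^{-6}$ is enough. No spectator factors are
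needed, $\tb$ vanishes at leading order for any texture, and the mass hierarchy
follows from modest differences between gauge couplings.\footnote{The
ingredients have separate precedents. Instanton masses for vector-like quarks
were used in Ref.~\cite{AH} to remove the vacuum angles of the spectator
factors. The quark seesaw goes back to Ref.~\cite{seesaw}, and its block
triangular determinant is that of Nelson and Barr \cite{NB}. Large ultraviolet
Yukawa couplings were used to enhance instantons in Ref.~\cite{GKS}.}

Take one $SU(3)$ factor $G_f$ for each light flavor,
\begin{equation}
G_u\times G_d\times G_s\times G_c\times G_b\ \longrightarrow\ SU(3)_{\rm QCD},
\end{equation}
with couplings $g_f$ and arbitrary vacuum angles $\theta_f$. The index $f$ will
run over $u,d,s,c,b$, and the index $a$ over $d,s,c,b$. The left-handed quark
fields and the scalars are
\begin{equation}
\begin{array}{c|ccc|cc|cc}
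 & Q_i & U^c_i & D^c_i & \Psi_f & \Psi^c_f & \Sigma_a & H\\ \hline
SU(3)^5 & 3_u & \bar 3_u & \bar 3_u & 3_f & \bar 3_f & (3_u,\bar 3_a) & 1\\
SU(2)_L & 2 & 1 & 1 & 1 & 1 & 1 & 2\\
U(1)_Y & 1/6 & -2/3 & 1/3 & q_f & -q_f & 0 & 1/2\\
R & + & + & + & + & - & + & +
\end{array}
\end{equation}
where $i=1,2,3$ and $q_f$ is the electric charge of the quark $f$. The leptons
are those of the standard model. The parity $R$ is the only global symmetry
imposed; in particular we do not impose CP. The new fermions are vector-like, so
the gauge anomalies cancel.

Invariance under $G_a$ lets $\Sigma_a$ enter the potential only through
$X_a=\Sigma_a\Sigma_a^\dagger$ and $\det\Sigma_a$. With $\hat X_a$ the traceless
part of $X_a$, the general renormalizable potential is
\begin{equation}
{\cal V}={\cal V}_0(\tr X_a,H^\dagger H)
+\sum_{a,b}\lambda_{ab}\,\tr\hat X_a\hat X_b
-\sum_a\left(\sigma_a\det\Sigma_a+{\rm h.c.}\right).
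\end{equation}
Here ${\cal V}_0$ is a real quadratic polynomial and $\lambda_{ab}$ is real.
Rephasing $\Sigma_a$ makes $\sigma_a>0$, so the potential contains no phase. Let
$\lambda_{ab}$ be positive definite. At fixed $\tr X_a$, the last two terms are
both minimized when each $\Sigma_a$ is a positive multiple of an $SU(3)$ matrix.
We choose ${\cal V}_0$ so that these multiples are nonzero. After a gauge
transformation,
\begin{equation}
\langle\Sigma_a\rangle=v_a\,{\bf 1},\qquad v_a>0 .
\end{equation}
The diagonal $SU(3)$ is unbroken and has vacuum angle $\theta=\sum_f\theta_f$.
The determinant terms give mass to the phases of the $\Sigma_a$, so no Goldstone
boson remains.

The allowed renormalizable quark couplings are
\begin{equation}
-{\cal L}=Q\,Y_UU^cH+Q\,Y_DD^c\tilde H+\Psi_uM_uU^c
+\Psi_c\Sigma_c\kappa_cU^c+\sum_{a=d,s,b}\Psi_a\Sigma_a\kappa_aD^c+{\rm h.c.},
\label{L}
\end{equation}
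where $Y_{U,D}$ are invertible complex $3\times3$ matrices and $M_u,\kappa_a$
are complex row vectors. The fields $\Psi^c_f$ do not appear. A term with one of
them is odd under $R$. A pair of them has hypercharge $-4/3$, $-1/3$ or $2/3$,
which no single scalar can cancel. The parity therefore implies five accidental
symmetries $\Psi^c_f\to e^{i\omega_f}\Psi^c_f$. Each shifts one of the
$\theta_f$, so all five angles are unphysical.

Write $M_a=\kappa_av_a$. We take the $M_f$ to be of a common order $M$, far below
the order $v$ of the $v_a$. This is technically natural, since $M_f=0$ restores
the number symmetry of the pair $\Psi_f,\Psi_f^c$. The mass matrices are
\begin{equation}
{\cal M}_U=\begin{pmatrix}Y_U\langle H\rangle&0\\ M_U&\epsilon_U\end{pmatrix},
\qquad
{\cal M}_D=\begin{pmatrix}Y_D\langle H\rangle&0\\ M_D&\epsilon_D\end{pmatrix},
\label{mass}
\end{equation}
with rows labeled by $(Q,\Psi)$ and columns by $(U^c$ or $D^c,\Psi^c)$. The rows
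of $M_U$ are $M_u,M_c$ and those of $M_D$ are $M_d,M_s,M_b$; we assume that both
have maximal rank. The blocks $\epsilon_U={\rm diag}(\epsilon_u,\epsilon_c)$ and
$\epsilon_D={\rm diag}(\epsilon_d,\epsilon_s,\epsilon_b)$ vanish to all orders of
perturbation theory. At that level both matrices have rank three. There are five
heavy quarks, the top quark, and five massless quarks. Once the $\epsilon_f$ are
generated, the determinants are nonzero and independent of the $M_f$, so that
\begin{equation}
\tb=\arg\left(e^{i\theta}\det{\cal M}_U\det{\cal M}_D\right)
=\arg\left(e^{i\theta_u}\epsilon_u\det Y_U\det Y_D\right)
+\sum_a\arg\left(e^{i\theta_a}\epsilon_a\right).
\label{thetabar}
\end{equation}

We now compute the $\epsilon_f$. Let $x_f=8\pi^2/g_f^2=2\pi/\alpha_f$ in the
$\overline{\rm MS}$ scheme. We use the standard measure for a constrained
instanton of size $\rho$ in an $SU(3)$ theory with $N_F$ Dirac triplets and $N_S$
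complex scalar triplets \cite{inst,CRS}. It is
$e^{i\theta_f}W_f(\rho)\rho^{-5}d\rho\,d^4r_0$, times a factor $\rho m$ for each
Dirac triplet of small mass $m$, where
\begin{equation}
W_f(\rho)=C_f\,x_f^6\,e^{-x_f(1/\rho)-4\pi^2w_f^2\rho^2},\qquad
C_f=2.50\times10^{-3}\,e^{0.146\,(2N_F-N_S)} .
\label{W}
\end{equation}
The Gaussian is the action of the link fields, with $w_a=v_a$ and
$w_u^2=\sum_av_a^2$. The coupling runs as
$dx_f/d\ln\mu=\beta_f=11-\frac23N_F-\frac16N_S$. For $G_a$ we have $N_F=1$,
$N_S=3$ and $\beta_a=59/6$. For $G_u$ we have $N_F=7$, $N_S=12$ and
$\beta_u=13/3$.

An instanton of $G_a$ has zero modes only for $\Psi_a$ and $\Psi^c_a$. Their
profile $\psi_0$ obeys
\begin{equation}
\psi_0^\dagger\psi_0=\frac{2\rho^2}{\pi^2(r^2+\rho^2)^3}
=-\nabla^2\frac{1}{4\pi^2(r^2+\rho^2)} .
\label{zero}
\end{equation}
With a regulator mass $m$, the zero mode contributes $\psi_0\psi_0^\dagger/m$ to
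the propagator, and the $1/m$ cancels the $m$ in the measure. At $r\gg\rho$ one
has $\psi_0=\sqrt8\,\pi\rho\,S(r)\chi$. Here $S(r)=\gamma\cdot r/(2\pi^2r^4)$ is
the free propagator and $\chi$ is a unit vector in the six-dimensional space of
color and Weyl spin. The average over orientations replaces $\chi\chi^\dagger$ by
$1/6$. The instanton thus adds $\frac43\pi^2\rho^3SS^\dagger$, times the measure,
to the propagator. This is the effect of a mass insertion, and of a positive one
when $\theta_a=0$ \cite{SVZ}. The anomalous symmetry requires
$\epsilon_a\propto e^{-i\theta_a}$, so
\begin{equation}
\epsilon_a^*=e^{i\theta_a}\,\frac{4\pi^2}{3}\int\frac{d\rho}{\rho^2}\,W_a(\rho).
\label{epsa}
\end{equation}

An instanton of $G_u$ has twelve further zero modes, those of $Q$, $U^c$ and
$D^c$. They must be closed with Higgs loops, as in Ref.~\cite{CRS}. All of them
have the profile (\ref{zero}), so they couple to the Higgs field only through the
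doublet $\phi=\int d^4r\,\psi_0^\dagger\psi_0\,H$. Integrating over them gives
$\rho^6\det Y_U\det Y_D\,(\phi^\dagger\phi)^3$. The Higgs field is colorless and
light, so at leading order $\phi$ is Gaussian. By Eq.~(\ref{zero}), each of its
components has variance
\begin{equation}
\int d^4r\,\frac{\psi_0^\dagger\psi_0}{4\pi^2(r^2+\rho^2)}
=\frac{1}{12\pi^2\rho^2}.
\end{equation}
For a complex Gaussian doublet, $\langle(\phi^\dagger\phi)^3\rangle$ is
$2\cdot3\cdot4$ times the cube of the variance. Hence
\begin{equation}
\epsilon_u^*=e^{i\theta_u}\det Y_U\det Y_D\,\frac{24}{(12\pi^2)^3}\,
\frac{4\pi^2}{3}\int\frac{d\rho}{\rho^2}\,W_u(\rho).
\label{epsu}
\end{equation}
The integrals are positive, so every term on the right of Eq.~(\ref{thetabar})
vanishes. At leading order,
\begin{equation}
\tb=0\qquad\hbox{for arbitrary }\ \theta_f,\ Y_U,\ Y_D,\ M_f .
\label{main}
\end{equation}
The matrices $Y_{U,D}$ need have no small eigenvalue, because the hierarchy will
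come from the $\epsilon_f$. This is why all three families can share one $SU(3)$
without making Eq.~(\ref{epsu}) negligible.

The size integrals converge at both ends. Put $s_f=(\beta_f-1)/2$. In $\ln\rho$
the integrand peaks at $1/\rho=\mu_f\equiv2\pi w_f/\sqrt{s_f}$. From now on $x_f$
without an argument means $x_f(\mu_f)$. Using
$\int_0^\infty dt\,t^{2s-1}e^{-st^2}=\frac12\Gamma(s)s^{-s}$, we obtain
\begin{equation}
|\epsilon_a|=K_a\,\mu_a\,x_a^6e^{-x_a},\qquad
|\epsilon_u|=K_u\,|\det Y_U\det Y_D|\,\mu_u\,x_u^6e^{-x_u},
\label{eps}
\end{equation}
where
\begin{equation}
K_a=\frac{2\pi^2}{3}\,\frac{C_a\Gamma(s_a)}{s_a^{s_a}}=2.09\times10^{-4},\qquad
K_u=\frac{2\pi^2}{3}\,\frac{C_u\Gamma(s_u)}{s_u^{s_u}}\,\frac{24}{(12\pi^2)^3}
=1.23\times10^{-7}.
\end{equation}

To be a controlled and realistic solution, the model has to meet four
requirements at once:\\
\indent (i) the six quark masses and the CKM matrix have their measured values,\\
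\indent (ii) the five couplings $g_f$ combine to give the measured $\alpha_s$,\\
\indent (iii) the corrections to Eq.~(\ref{main}) are below $10^{-10}$, and\\
\indent (iv) all the instantons are dilute and weakly coupled.
\vskip 0.2cm

For (i) it is enough to exhibit one choice of couplings. We call the couplings
aligned if
\begin{equation}
Y_U={\rm diag}(h_u,h_c,y_t),\qquad Y_D=V^*\,{\rm diag}(h_d,h_s,h_b),
\label{aligned}
\end{equation}
with $V$ unitary, and if each $M_f$ pairs $\Psi_f$ only with the singlet of its
own flavor. Apart from the top entry, the matrices (\ref{mass}) then split into
$2\times2$ blocks. The CKM matrix is $V$, and the standard model Yukawa couplings
are
\begin{equation}
y_f=\frac{h_f|\epsilon_f|}{\sqrt{|M_f|^2+|\epsilon_f|^2}}
\simeq h_f\,\frac{|\epsilon_f|}{|M_f|}.
\label{yf}
\end{equation}
Since $x^6e^{-x}$ is monotonic for $x>6$, each measured mass fixes one weak gauge
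coupling through Eq.~(\ref{eps}). The theory below $M$ is the standard model with
an ordinary up quark Yukawa coupling, in agreement with the lattice.

Requirement (ii) is then a constraint on the scales. Take $v_a=v$, $h_f=h$ and
$|M_f|=M$, with the last two defined at the scale $M$. Then
$\mu\equiv\mu_a=2.99\,v$ and $\mu_u=3.26\,\mu$. Between $M$ and $\mu$ there are
eleven flavors. At one loop in QCD, with $\xq=2\pi/\alpha_s$,
\begin{equation}
\xq(\mu)=\xq(M)+\frac{11}{3}\ln\frac{\mu}{M},\qquad
\eta=\left[\frac{\xq(M)}{\xq(\mu)}\right]^{12/11},
\label{run}
\end{equation}
where $\eta$ multiplies every quark mass and Yukawa coupling on the way from $M$
to $\mu$. The symmetry breaking leaves four vector octets of masses $M_{V,n}$,
and four real scalar octets, to which we give a common mass $m_8$. The one-loop
matching condition \cite{match} is
\begin{equation}
\xq(\mu)=\sum_fx_f(\mu)+\frac{21}{4}\ln\prod_{n=1}^4\frac{M_{V,n}^2}{\mu^2}
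-2\ln\frac{m_8}{\mu}-2 .
\label{match}
\end{equation}
The vector mass term is $\frac12v^2\sum_a(g_uA_u-g_aA_a)^2$. Its nonzero
eigenvalues are those of the $4\times4$ matrix $v^2(g_a^2\delta_{ab}+g_u^2)$,
whose determinant is
\begin{equation}
\prod_nM_{V,n}^2=v^8\,\frac{\sum_fx_f(\mu)}{x_u(\mu)}\,\prod_ag_a^2 .
\end{equation}
Write $\xq(M)=7\ln(M/\Lambda_6)$, exponentiate Eq.~(\ref{match}), and eliminate
the $e^{x_f}$ with Eqs.~(\ref{eps}) and (\ref{yf}). This gives the sum rule
\begin{equation}
\left(\frac{M}{\Lambda_6}\right)^7
={\cal N}\left(\frac{\mu}{M}\right)^{4/3}\frac{h^{10}\,y_t}{y_uy_dy_sy_cy_b},
\label{sum}
\end{equation}
where ${\cal N}$ depends on $\mu$ and $M$ only through logarithms. The quark
masses and $\alpha_s$ therefore fix the mass of the vector-like quarks,
$M\propto h^{6/5}\mu^{4/25}$, almost independently of the instanton
scale.\footnote{With $n$ seesaw flavors and $n$ color factors, the exponent $4/3$
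becomes $5n/3-7$. Five is the smallest number for which it is positive, so that
raising $\mu$ does not drive $M$ down.}

We turn to (iii), and use the spurion method of Refs.~\cite{EG,VV} for general
couplings. Any flavor rotation can be made free of color anomalies by an
accompanying rotation of the $\Psi^c_f$. So $\tb$ is a flavor invariant of the
couplings in Eq.~(\ref{L}), and it changes sign when they are all conjugated. The
scalar couplings are real, and the lepton Yukawa matrix enters only through real
traces. We treat in turn the scales above $M$ and the threshold at $M$.

Above $M$, work first at zeroth order in the $M_f$. Each $\Psi_f$ number is then
conserved, so the zero blocks in Eq.~(\ref{mass}) stay zero and $\epsilon_{U,D}$
stay diagonal. Consider any loop order, about the vacuum or about an instanton,
including the running down to $M$. Covariance under
$U(3)_Q\times U(3)_U\times U(3)_D$ restricts the corrections to
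\begin{equation}
Y_{U,D}\to\Gamma_{U,D}\,Y_{U,D},\qquad \epsilon_f\to F_f\,\epsilon_f,\qquad
\theta\to\theta+{\rm Im}\,F_0 .
\label{cov}
\end{equation}
The $\Gamma$'s are series in $B_U=Y_UY_U^\dagger$, $B_D=Y_DY_D^\dagger$ and the
traces of their products. The $F$'s are series in the traces alone. All
coefficients are real. For $\epsilon_u$ we have used the fact that a polynomial
which transforms under $U(3)_U$ like $\det Y_U^*$ must contain an antisymmetric
contraction of three rows of $Y_U^*$. That contraction is $\det Y_U^*$ itself,
and the same holds for $Y_D$.

The shift in $\tb$ is thus built from imaginary parts of traces of words in $B_U$
and $B_D$. Such a trace is conjugated by reversing the word. Up to a cyclic
shift, a word of at most five letters is $B_U^pB_D^q$, or else
$B_U^pB_D^qB_U^rB_D^s$ with $p=r$ or $q=s$. Each of these is a cyclic shift of
its own reverse, so its trace is real. The shift in $\tb$ therefore needs at
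least twelve Yukawa couplings. Finally, $M_f$ carries $\Psi_f$ number, and can
enter the determinant only together with $M_f^*$. Restoring the $M_f$ at the
breaking scale gives relative corrections of order $M^2/v^2$.

At the threshold $M$, unitary rotations turn the lower rows of Eq.~(\ref{mass})
into five real Dirac masses. The eleven antitriplets, five heavy and six light,
then couple to $Q$ and the Higgs field through eleven vectors $z_k$ in family
space. The light singlets can still be rotated by $U(3)\times U(3)$, and each
heavy quark by its own phase. Integrating out the heavy quarks therefore acts on
$\theta$ and on the light Yukawa matrices as in Eq.~(\ref{cov}). The series are
now in the Hermitian matrices $z_kz_k^\dagger$, with real coefficients that
depend on the heavy masses. No inverse powers of the light Yukawa couplings
arise, because they cancel in $\det(\Gamma Y)/\det Y$. The trace of one or two
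Hermitian matrices is real. We conclude that
\begin{equation}
\tb=\frac{1}{(16\pi^2)^3}\sum_{k<l<m}c_{klm}\,
{\rm Im}\left[(z_k^\dagger z_l)(z_l^\dagger z_m)(z_m^\dagger z_k)\right]
+O(Y^8)+O(M^2/v^2),
\label{loop}
\end{equation}
where the real coefficients $c_{klm}$ include all orders in the gauge and scalar
couplings. Invariants of this kind also control Nelson--Barr models, and
electroweak breaking corrects them at relative order
$16\pi^2\langle H\rangle^2/M^2$ \cite{VV}. The standard model contribution from
below $M$ is negligible \cite{EG}.

For aligned couplings the three-loop term vanishes identically. Among any three
of the $z_k$, two belong to quarks of equal charge. These two are parallel or
orthogonal, so the product in Eq.~(\ref{loop}) is real. More can be said if the
couplings are aligned at the breaking scale. All phases then reside in $V$, and
rephasing the rows or columns of $V$ is a flavor rotation. At every order, $\tb$
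is a real combination of imaginary parts of rephasing invariants of $V$. Each of
these is a multiple of the Jarlskog invariant $J=3\times10^{-5}$ \cite{J}. A
nonzero term needs two different up-type directions and two different down-type
directions. The largest one has the size
\begin{equation}
\tb\sim\frac{J\,y_t^2h^6}{(16\pi^2)^4}\,\ln\frac{\mu}{M},
\label{four}
\end{equation}
where the logarithm allows for the misalignment produced by running. The
selection rules leading to Eqs.~(\ref{loop}) and (\ref{four}) hold to all orders.
We have not computed the coefficients, and in numerical estimates we take them to
be of order one.

As an example, let $\mu=10^{12}$~GeV, $M=15$~TeV, $h=0.4$ and $m_8=v$. At the
scale $M$ we use $\xq=90$, $y_t=0.78$ and the rounded standard model values of
$y_f$ listed below (cf.\ Ref.~\cite{AM}). Equation~(\ref{run}) gives
$\xq(\mu)=156.1$ and $\eta=0.549$. At the instanton scale
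$|\epsilon_f|=\eta My_f/h$ and
$|\det Y_U\det Y_D|=\eta^6h^5y_t=2.2\times10^{-4}$, where we neglect the running
of these quantities between $\mu$ and $\mu_u$. Equation~(\ref{eps}) then yields
\begin{equation}
\begin{array}{c|ccccc}
f & u & d & s & c & b\\ \hline
y_f(M) & \ 5.6\times10^{-6}\ & \ 1.2\times10^{-5}\ & \ 2.4\times10^{-4}\ &
\ 2.7\times10^{-3}\ & \ 1.2\times10^{-2}\\
|\epsilon_f|/{\rm GeV} & 0.115 & 0.247 & 4.94 & 55.5 & 247\\
x_f-6\ln x_f & 6.6 & 20.6 & 17.6 & 15.1 & 13.6\\
x_f & 26.2 & 43.1 & 39.6 & 36.8 & 35.0\\
\alpha_f(\mu_f) & 0.24 & 0.15 & 0.16 & 0.17 & 0.18
\end{array}
\end{equation}
Running $x_u$ down to $\mu$ gives $21.1$. The right side of Eq.~(\ref{match}) is
then
\begin{equation}
175.6-19.8+2.2-2=156.0,
\end{equation}
which agrees with the required $156.1$. So (i) and (ii) are met. The densities
$W_f(\rho)$ stay below about $10^{-6}$ for all $\rho$, and every instanton action
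$x_f$ exceeds 26, so (iv) is met as well. The factor $10^3$ between $m_b$ and
$m_d$ comes from a difference of about $20\%$ between $\alpha_b$ and $\alpha_d$.

These are leading-order numbers. They omit two-loop, electroweak and Yukawa
running. They also omit the corrections to the constrained instanton, which are
of order $s_f^2/x_f$ and may change the $K_f$ by factors of a few. The phases are
not at risk, since all of these effects are covered by Eq.~(\ref{cov}). The
solution of (i) and (ii) is also stable. By Eq.~(\ref{sum}), an error of $\pm10$
in Eq.~(\ref{match}) is absorbed by changing $M$ by a factor of about three. The
low-energy effects of the heavy quarks are suppressed by
$h^2\langle H\rangle^2/M^2\simeq2\times10^{-5}$, and for aligned couplings they
violate flavor only through $V$. The new interactions conserve baryon number.

In this example Eq.~(\ref{four}) gives $\tb\sim2\times10^{-15}$, and $M^2/v^2$ is
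of the same size. Requirement (iii) thus holds with a margin of more than four
orders of magnitude. The alignment need not be precise. Tilt the $z_k$ by angles
of order $\delta$, with arbitrary phases. The largest terms in Eq.~(\ref{loop})
are then of order
\begin{equation}
\frac{\delta\,(|V_{cb}|+\delta)\,y_t^2h^4}{(16\pi^2)^3}\qquad{\rm and}\qquad
\frac{\delta\,(|V_{us}|+\delta)\,h^6}{(16\pi^2)^3}.
\end{equation}
Both are about $10^{-11}$ when $\delta$ is as large as $|V_{cb}|$.

It remains to say what has been assumed. The parity $R$ is anomalous, as it must
be for instantons to generate the odd terms $\epsilon_f$. With this field content
it cannot be the remnant of a gauge symmetry, as was proposed for $R_F$ in
Ref.~\cite{KKL}. We take it as a property of the classical Lagrangian, like the
chiral symmetries of Refs.~\cite{AH,CHK,GKS}. A bare odd mass of generic phase
would have to be smaller than $10^{-10}|\epsilon_f|$. Our results also refer to
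the renormalizable theory. CP-odd operators of dimension six at a scale $\Lambda$
shift $\tb$ in proportion to $(\mu_u/\Lambda)^2$ \cite{BGP}. This ratio is
$10^{-13}$ for $\Lambda=10^{19}$~GeV, and its coefficient depends on the
ultraviolet completion. Finally, the model is not supersymmetric, and it does not
explain the weak scale, the CKM angles or the lepton masses.

To summarize, one parity makes five quarks massless in perturbation theory and
removes every color vacuum angle. Weakly coupled instantons then supply the
observed masses, including the lattice value of $m_u$, with just the phases that
give $\tb=0$ at leading order. The same instantons produce the mass hierarchy and
relate it to $\alpha_s$. The relation points to five vector-like quarks with
masses of order 10~TeV.

\end{document}
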